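\documentclass[preprint,aps,pra,showpacs,floats]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\rhob}{\overline{\rho}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\VG}{V^{\rm GOE}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Random matrix variance forces unbounded instability of periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Monastra deduced from random matrix statistics that the long periodic orbits of a two-dimensional chaotic system have Lyapunov exponents $\lambda_p>0.850738$. For free motion on a closed manifold of any dimension, with non-degenerate orbits and periods, we prove that the same bound on the spectral variance forces every periodic orbit to be unstable, and $\lambda_p\to\infty$. Chaos is not assumed. For generic metrics in a $C^2$-open and dense set we obtain the optimal growth $\lambda_p\geq c\,\tau_p$ with the period $\tau_p$, from boundedness of the variance of a single spectral function. In this class the variance has the random matrix limit if and only if the flow is Anosov, which is a converse to a mesoscopic form of the Bohigas-Giannoni-Schmit conjecture. We also show that this limit implies no universal bound for short orbits.
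\end{abstract}

\pacs{05.45.Mt, 03.65.Sq}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

There is a long way between knowing that the periodic orbits of a system are unstable and knowing that the system is chaotic. The instability may become weak as the period grows, and the periodic orbits may visit only a part of phase space.

With $d$ degrees of freedom, an orbit $p$ of period $\tau_p$ has a symplectic monodromy matrix $M_p$ of size $2d-2$. Its Lyapunov exponent $\lambda_p\geq0$ is the logarithm of the largest modulus of an eigenvalue of $M_p$. It is thus measured per period, not per unit time. The orbit is {\it unstable} if $\lambda_p>0$, and {\it hyperbolic} if no eigenvalue has modulus one. A compact invariant set is hyperbolic if the directions transverse to the flow split into a contracting and an expanding invariant bundle, with uniform exponential rates. The flow is {\it Anosov} if the whole energy shell is a hyperbolic set. This is the strongest form of chaos.

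On the quantum side, the Bohigas-Giannoni-Schmit (BGS) conjecture \cite{BGS} assigns to a generic chaotic system with time reversal symmetry the spectral fluctuations of the Gaussian Orthogonal Ensemble (GOE). Berry \cite{Berry} explained the long range part of these fluctuations by combining the trace formula \cite{Gutzwiller} with the sum rule of Hannay and Ozorio de Almeida \cite{HOdA}. Parry put that rule on a rigorous basis for hyperbolic attractors \cite{Parry}. More recently the GOE variance of smoothed counting functions has been proved for several ensembles of chaotic systems \cite{Rudnick,Naud,Moy1,Moy2}. All these works start from chaos and deduce statistics.

The opposite direction was taken by Monastra \cite{Monastra}. He compared the random matrix variance of a spectral function, built from a window $f$, with the contribution of one orbit. For long primitive orbits this gave $|\det(M_p-I)|>\alpha(f)$, with an explicit functional $\alpha$. The best value he found was $\alpha=0.76847$, leading to $\lambda_p>0.850738$ in two dimensions. He left open the maximization of $\alpha$, and conjectured that the constraint also holds for the shortest orbits. We know of no later improvement.

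Here we study geodesic flows on closed manifolds of dimension $d\geq2$, where the trace formula is a theorem. The variance is computed at infinite energy, and the width of the window is then sent to zero. Under a generic non-degeneracy condition we prove the following.

$\bullet$ The functional $\alpha$ is unbounded. If the variance obeys the random matrix bound, then all periodic orbits are unstable, and for {\it every} $\Lambda$ only finitely many of them have $\lambda_p\leq\Lambda$ (Theorem \ref{T1}).

$\bullet$ For generic metrics in a $C^2$-open and dense set, a bounded variance for one window implies $\lambda_p\geq c\,\tau_p$ for all orbits, with $c>0$. For these metrics the variance has the GOE limit if and only if the flow is Anosov (Theorem \ref{T2}). Among all metrics, the Anosov ones are exactly those near which the GOE limit persists (Theorem \ref{T3}).

$\bullet$ There are surfaces with the GOE limit whose shortest orbit has an arbitrarily small exponent (Theorem \ref{T4}).

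The implication from Anosov to GOE is the argument of Berry and Parry, and the single-orbit comparison is Monastra's. The second statement also relies on the stability theory of geodesic flows. When all periodic orbits remain hyperbolic under perturbation, their closure is a hyperbolic set, by work of Contreras \cite{Contreras} and of Lazrag, Rifford and Ruggiero \cite{LRR}. The difficulty is to show that this set fills the energy shell. On surfaces this follows from a theorem of Contreras and Mazzucchelli \cite{CM,KS}, and a closing lemma is now available too \cite{LiuUres}. For $d\geq3$ it is a conjecture of Knieper and Schulz \cite{KS}. We do not prove that conjecture. We show instead that a non-vanishing spectral variance can take the place of the missing closing lemma.

Section \ref{Spectral} sets up the spectral functions and their trace formula. In Section \ref{Variance} we compute the variance and solve the variational problem. Section \ref{Uniform} treats linear growth and the Anosov property, and Section \ref{Short} contains the examples. The scope of the results is discussed in Section \ref{Conclusion}.

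%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral functions} \label{Spectral}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X$ be a closed connected manifold of dimension $d\geq2$ with a smooth metric $g$. The classical motion is the geodesic flow on the unit tangent bundle $SX$, so periods are lengths. The index $p$ runs over oriented periodic orbits, repetitions included, and $r_p$ is the repetition number. The time reversed orbit $\bar p$ is always different from $p$, since the velocity never vanishes. We write
\begin{equation}
D_p=|\det(M_p-I)| \ , \qquad w_p=\frac{1}{r_p^2\,D_p} \ .
\end{equation}
We call the metric {\it non-degenerate} if

(i) $D_p\neq0$ for every $p$, and

(ii) $\tau_{p'}=\tau_p$ only when $p'=p$ or $p'=\bar p$.

By (i) and compactness, there are finitely many orbits below any given period.

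Non-degenerate metrics are {\it residual}: they contain a countable intersection of open dense sets in the $C^\infty$ topology. In particular they are dense. Indeed, by the bumpy metric theorem \cite{Anosov}, condition (i) for periods up to $n$ is open and dense. The finitely many orbits involved depend smoothly on the metric. If two of them have different images in $X$, take a bump function $u\geq0$ that is positive somewhere on the first and vanishes near the second. The change $g\to e^{2\epsilon u}g$ moves the first period at the rate $\int_p u>0$ and leaves the second fixed. Hence (ii) for periods up to $n$ also holds on an open dense set.

A {\it window} is a real, even, continuous function $f\not\equiv0$, decaying faster than any power, whose transform $\hat f(\omega)=\int f(x)\cos(\omega x)\,\dd x$ makes
\begin{equation}
I^*(f)=\sup_{\omega>0}\,\omega^2\hat f^2(\omega) \ , \qquad
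\hat I_1(f)=\int_0^\infty\omega\hat f^2(\omega)\,\dd\omega
\end{equation}
finite. The function $\hat f$ is smooth, and we call $f$ {\it band-limited} if $\hat f$ has compact support. The functions $e^{-x^2}$ and $e^{-|x|^3}$ used in \cite{Monastra} are windows, though not band-limited ones.

Let $k_j^2$, with $k_j\geq0$, be the eigenvalues of the Laplacian. The spectral function of center $\mu$ and width $T>0$ is
\begin{equation}
F(\mu,T)=\sum_j f\left(\frac{\mu-k_j}{T}\right) \ .
\end{equation}

We use the trace formula of Duistermaat and Guillemin \cite{DG} in the following form. Under (i) there is a polynomial $\rhob$ such that, for every real even $\phi$ whose transform is smooth and compactly supported,
\begin{equation}
\sum_j\phi(\mu-k_j)=(\phi*\rhob)(\mu)+\frac1\pi\sum_p\tau_p\sqrt{w_p}\;\hat\phi(\tau_p)\cos(\mu\tau_p+\nu_p)+O(\mu^{-1})
\label{trace}
\end{equation}
as $\mu\to+\infty$. The phase $\nu_p$ is determined by the Morse index of the geodesic, so $\nu_{\bar p}=\nu_p$.

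For an arbitrary window we define the oscillatory part by
\begin{equation}
\Ft(\mu,T)=F(\mu,T)-\int_{-\infty}^{\infty}f\left(\frac{\mu-k}{T}\right)\rhob(k)\,\dd k \ .
\end{equation}
By Weyl's law, $|\Ft|\leq C(1+|\mu|)^d$ on the whole real line for fixed $T$. When $f$ is band-limited, (\ref{trace}) gives
\begin{equation}
\Ft(\mu,T)=\frac1\pi\sum_p\sqrt{w_p}\;T\tau_p\,\hat f(T\tau_p)\cos(\mu\tau_p+\nu_p)+O(\mu^{-1}) \ ,
\label{Fosc}
\end{equation}
where the sum is finite.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Variance of the fluctuations} \label{Variance}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section the metric is non-degenerate. The high energy variance and its GOE value \cite{DysonMehta} are
\begin{equation}
V_f(T)=\limsup_{R\to\infty}\frac1R\int_0^R\Ft^2(\mu,T)\,\dd\mu \ , \qquad
\VG_f=\frac{\hat I_1(f)}{\pi^2} \ .
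\label{Vdef}
\end{equation}
A small $T$ probes times that are long compared with the shortest period. They are still short compared with the Heisenberg time, which diverges with $R$. The prediction of random matrix theory in this regime is $V_f(T)\to\VG_f$ as $T\to0$. We say that the metric has the {\it GOE limit} if this holds for all band-limited windows.

For a band-limited window the average can be taken in (\ref{Fosc}). By (ii) each frequency comes from exactly one pair $p,\bar p$, whose two terms are equal. A pair of terms of amplitude $a$ has mean square $2a^2$, that is, $a^2$ per oriented orbit. The diagonal approximation is therefore exact:
\begin{equation}
V_f(T)=\frac1{\pi^2}\sum_p w_p\,(T\tau_p)^2\hat f^2(T\tau_p) \ .
\label{Vdiag}
\end{equation}

For any other window, (\ref{Vdiag}) holds with ``$\geq$''. To see this, take an even Schwartz function $\chi\geq0$ of unit integral with $\hat\chi$ compactly supported, and put $\chi_\epsilon(s)=\chi(s/\epsilon)/\epsilon$. Jensen's inequality gives
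\begin{equation}
\frac1R\int_0^R(\chi_\epsilon*\Ft)^2\,\dd\mu\leq\int\chi_\epsilon(s)\left[\frac1R\int_{-s}^{R-s}\Ft^2\,\dd\mu\right]\dd s \ .
\label{Jensen}
\end{equation}
The range $|s|>\sqrt R$ contributes $o(1)$, because $\Ft$ is polynomially bounded and $\chi_\epsilon$ decays rapidly. For $|s|\leq\sqrt R$ the inner integral is at most $C(1+|s|)^{2d+1}+\int_0^{R+\sqrt R}\Ft^2\dd\mu$. So the upper limit of the right side is at most $V_f(T)$. On the left side we may use (\ref{trace}) with $\hat\phi(\tau)=\hat\chi(\epsilon\tau)\,T\hat f(T\tau)$. The limit is the sum (\ref{Vdiag}) with extra factors $\hat\chi^2(\epsilon\tau_p)$. Fatou's lemma as $\epsilon\to0$ proves the claim.

Following \cite{Monastra}, we now keep a single term of the sum. Fix $\omega>0$ and choose $T=\omega/\tau_p$, so that $\pi^2V_f(\omega/\tau_p)\geq w_p\,\omega^2\hat f^2(\omega)$. Letting $\tau_p\to\infty$ and then optimizing $\omega$, we find for every window
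\begin{equation}
\limsup_{T\to0}\frac{V_f(T)}{\VG_f}\ \geq\ \alpha(f)\,\limsup_{\tau_p\to\infty}w_p \ , \qquad \alpha(f)=\frac{I^*(f)}{\hat I_1(f)} \ .
\label{single}
\end{equation}

The functional $\alpha$ has no finite supremum. Take a Schwartz window $f_0$ with $\hat f_0(0)\neq0$, and let $f_q(x)=f_0(x)\cos qx$. Then $2\hat f_q(\omega)=\hat f_0(\omega-q)+\hat f_0(\omega+q)$, and as $q\to\infty$
\begin{equation}
I^*(f_q)\geq\frac{q^2}{4}\left[\hat f_0^2(0)+o(1)\right] \ , \qquad
\hat I_1(f_q)\leq\frac12\int_{-\infty}^\infty|\omega|\,\hat f_0^2(\omega-q)\,\dd\omega=O(q) \ .
\end{equation}
Thus $\alpha(f_q)$ grows at least linearly in $q$. Here $f_0$ can be a Gaussian, or it can be band-limited.

A finite supremum is not recovered by requiring the window to be bell-shaped, that is, positive and non-increasing in $|x|$. Put $u(x)=n^{-1}\sum_{l=1}^n\exp(-x^2/4^l)$. The Gaussians $e^{-x^2/a^2}$ and $e^{-x^2/a'^2}$ have scalar product $2\pi aa'/(a^2+a'^2)$ for the quadratic form $\hat I_1$. Hence
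\begin{equation}
u(0)=1 \ , \qquad \hat I_1(u)\leq\frac{2\pi}{n^2}\sum_{l,l'}2^{-|l-l'|}\leq\frac{6\pi}{n} \ .
\end{equation}
The window $u_q(x)=-\int_{|x|}^\infty u'(y)(1+\sin qy)\,\dd y$ is bell-shaped and has Gaussian decay. Integration by parts gives
\begin{equation}
\omega\hat u_q(\omega)=\omega\hat u(\omega)+b(q-\omega)-b(q+\omega) \ , \qquad b(\xi)=-\int_0^\infty u'(y)\cos\xi y\,\dd y \ .
\end{equation}
The function $b$ is square integrable, $b(0)=1$, and both $b$ and $b'$ vanish at infinity. So $q\hat u_q(q)\to1$ as $q\to\infty$. Moreover
\begin{equation}
\hat I_1(u_q-u)=\int_0^\infty\left[b(q-\omega)-b(q+\omega)\right]^2\frac{\dd\omega}{\omega}\longrightarrow0 \ .
\end{equation}
For $\omega<1$ this follows from the mean value theorem. For $\omega>1$ it follows by dominated convergence, applied to each term in the variable $q\mp\omega$. We conclude that $\liminf_q\alpha(u_q)\geq n/6\pi$, and $n$ is arbitrary.

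Assume now that, for some constant $C$,
\begin{equation}
\limsup_{T\to0}V_f(T)\leq C\,\VG_f
\label{H}
\end{equation}
for a family of windows on which $\alpha$ is unbounded. The bound used in \cite{Monastra} corresponds to $C=1$ and all exponentially localized windows. It is stated there for the contribution of long orbits, but the short ones add only $O(T^2)$ to (\ref{Vdiag}). From (\ref{single}) and (\ref{H}) we get $\limsup w_p\leq C/\alpha(f)$ for every member of the family, that is,
\begin{equation}
r_p^2\,|\det(M_p-I)|\longrightarrow\infty \qquad \text{as } \tau_p\to\infty \ .
\label{diverge}
\end{equation}

This also constrains short orbits, through their repetitions. Suppose that a primitive orbit has $\lambda_p=0$, so that its eigenvalues are $e^{\pm2\pi i\theta_l}$ with $\theta_l$ real, $1\leq l\leq d-1$. By Dirichlet's theorem there are infinitely many $r$ for which $r\theta_1$ is within $1/r$ of an integer. For these repetitions
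\begin{equation}
r^2|\det(M_p^r-I)|=r^2\prod_{l=1}^{d-1}4\sin^2(\pi r\theta_l)\leq4^{d-1}\pi^2 \ ,
\end{equation}
which contradicts (\ref{diverge}). Every orbit is therefore unstable.

Finally, the eigenvalues of $M_p$ come in pairs $z,1/z$, and each pair contributes $|z+1/z-2|\leq4\cosh^2(\lambda_p/2)$ to the determinant. Thus
\begin{equation}
D_p\leq\left[2\cosh(\lambda_p/2)\right]^{2d-2} \ .
\end{equation}
By (\ref{diverge}) only finitely many primitive orbits have $\lambda_p\leq\Lambda$. Each of them has a positive exponent, so only finitely many of its repetitions stay below $\Lambda$. We have proved our first result.

\begin{theorem} \label{T1}
Let a non-degenerate metric satisfy (\ref{H}) for a family of windows on which $\alpha$ is unbounded. The band-limited windows, the bell-shaped windows, and the windows $e^{-x^2}\cos qx$ are three such families. Then (\ref{diverge}) holds, every periodic orbit is unstable, and for each $\Lambda$ only finitely many periodic orbits have $\lambda_p\leq\Lambda$.
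\end{theorem}

So the number $0.850738$ can be replaced by any other. In two dimensions the theorem also covers orbits with negative eigenvalues. For these $D_p=4\cosh^2(\lambda_p/2)\geq4$, and the condition $D_p>0.76847$ says nothing. The spectrum entered the proof only through (\ref{single}). The same conclusions thus apply to any Hamiltonian system, with or without time reversal symmetry, for which one accepts the semiclassical single-orbit inequality of \cite{Monastra} and the number of orbits below each period is finite.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniform instability} \label{Uniform}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now look for a rate of growth. All metrics are smooth, but we shall use the $C^2$ topology on them as well as the $C^\infty$ one. Let $\Omega\subset SX$ be the closure of the union of the periodic orbits. Let ${\cal H}$ be the $C^2$-interior of the set of metrics whose periodic orbits are all hyperbolic. Let ${\cal E}$ be the $C^2$-interior of the set of metrics with at least one non-hyperbolic periodic orbit. Anosov metrics form a $C^2$-open set, so they belong to ${\cal H}$. We need five known facts.

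(a) Let $Q\subset{\rm Sp}(2d-2,\mathbb R)$ be open, dense and invariant under conjugation. The metrics for which $M_p\in Q$ for every primitive $p$ are residual \cite{KT,Anosov}.

(b) Given a primitive orbit $p$, every symplectic matrix close enough to $M_p$ is the monodromy of the same geodesic for a $C^2$-close metric (Theorem 1.1 of \cite{LRR}).

(c) For a metric in ${\cal H}$, the set $\Omega$ is hyperbolic (Theorem 1.2 of \cite{LRR}; see also \cite{Contreras}).

(d) If $\Omega$ is hyperbolic, it is a finite disjoint union of basic sets, that is, of transitive, locally maximal hyperbolic sets \cite{Newhouse}.

(e) Let $B$ be a basic set and $P(B)$ the topological pressure on $B$ of minus the rate of unstable volume expansion. Then $P(B)\leq0$, with equality exactly when $B$ is an attractor \cite{BowenRuelle}. If $\Gamma_p$ denotes the product of the moduli of the expanding eigenvalues of $M_p$, the series
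\begin{equation}
\eta_B(s)=\sum_{p\subset B}\frac{\tau_p}{r_p\Gamma_p}\,e^{-s\tau_p}
\end{equation}
converges for $s>P(B)$, and $\eta_B(s)\sim1/(s-P(B))$ as $s$ decreases to $P(B)$ \cite{Parry,PP}.

\subsection{Non-hyperbolic orbits}

Let $Q_n$ be the set of symplectic matrices $M$ that are hyperbolic, or satisfy $r^2|\det(M^r-I)|<1/n$ for some $r>n$. It is open and invariant under conjugation. To see that it is dense, approximate a given matrix by one with simple eigenvalues. If the latter is not hyperbolic, it is conjugate to a rotation on an invariant symplectic plane, which has an invariant complement. A small change makes the angle a rational multiple of $2\pi$, and then $\det(M^r-I)=0$ for arbitrarily large $r$.

Let ${\cal G}$ be the set of non-degenerate metrics whose primitive monodromies lie in every $Q_n$. By (a) it is residual. If a metric in ${\cal G}$ has a non-hyperbolic orbit, then $w_p$ is unbounded along its repetitions, and (\ref{single}) gives
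\begin{equation}
\limsup_{T\to0}V_f(T)=\infty \qquad \text{for every window } f \ .
\label{infinite}
\end{equation}

Next we show that a non-hyperbolic orbit can be made robustly non-hyperbolic. The argument is a form of Krein's theory of stability \cite{Krein}. Let the symplectic matrix $M$ have an eigenvalue $\zeta$ with $|\zeta|=1$. Choose $z$ on the unit circle that is not an eigenvalue, and define the real number $t$ by $it=(\zeta+z)/(\zeta-z)$. For symplectic $A$ near $M$ and real $s$, put
\begin{equation}
N=A/z \ , \qquad H_s(A)=J\left[(N+I)(N-I)^{-1}-isI\right] \ ,
\end{equation}
where $J$ is the standard symplectic matrix. From $N^\dagger JN=J$ we get $(N-I)^\dagger H_0(N-I)=N^\dagger J-JN$, so $H_s$ is Hermitian. The matrix $H_t(M)$ is singular.

If $A$ is hyperbolic, $(N+I)(N-I)^{-1}$ has no eigenvalue on the imaginary axis. Then $H_s(A)$ is invertible for all real $s$, and its signature is that of $-iJ$, namely zero. On the other hand, along $A=Me^{\epsilon J}$ the identity $J(I-N^{-1})^{-1}=(I-N^\dagger)^{-1}J$ gives
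\begin{equation}
\frac{\dd H_t}{\dd\epsilon}=-2J(N-I)^{-1}NJ(N-I)^{-1}=-2(N^\dagger-I)^{-1}(N-I)^{-1}<0 \ .
\end{equation}
For small $\epsilon>0$ the matrices $H_t(Me^{\pm\epsilon J})$ are therefore invertible, with different signatures. One of these signatures is not zero, and it is unchanged for nearby $A$. So $M$ lies in the closure of an open set of non-hyperbolic matrices.

Apply this to a primitive non-hyperbolic orbit. Pick in that open set a matrix close to $M_p$ and without the eigenvalue $1$, and realize it by (b). By the implicit function theorem the orbit survives further $C^2$-small changes of the metric, and its monodromy varies continuously. Hence every metric with a non-hyperbolic orbit is a $C^2$-limit of metrics in ${\cal E}$. It follows that
\begin{equation}
{\cal U}={\cal H}\cup{\cal E}
\end{equation}
is $C^2$-open and $C^2$-dense.

\subsection{Hyperbolic orbits}

Consider now a non-degenerate metric in ${\cal H}$. By (c), unstable vectors over $\Omega$ grow at least like $C^{-1}e^{ct}$ for some $c>0$. Applying this to the repetitions of an orbit, we see that each expanding eigenvalue of $M_p$ has modulus at least $e^{c\tau_p}$. In particular
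\begin{equation}
\lambda_p\geq c\,\tau_p \qquad \text{for every periodic orbit.}
\label{linear}
\end{equation}
It also follows that $D_p/\Gamma_p=\prod_{|z|>1}|1-1/z|^2\to1$ as $\tau_p\to\infty$, where the product runs over the expanding eigenvalues.

Introduce $S(t)=\sum_{\tau_p\leq t}\tau_pw_p$ and $\psi(\omega)=\omega\hat f^2(\omega)$. For a band-limited window, (\ref{Vdiag}) becomes
\begin{equation}
\pi^2V_f(T)=T\int_0^\infty\psi(Tt)\,\dd S(t)=-\int_0^\infty\psi'(\omega)\,T\,S(\omega/T)\,\dd\omega \ .
\label{VS}
\end{equation}

Suppose first that the flow is not Anosov. Then none of the basic sets given by (d) is an attractor. Indeed, an attractor $B$ has an open neighborhood $W$ all of whose points converge to $B$. The flow preserves the Liouville measure, so recurrent points are dense in $W$, and they must lie in $B$. Thus $B=W$ is open and closed. Since $SX$ is connected, $B=SX$, and the flow would be Anosov.

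By (e), every basic set then has $P(B)<0$, and $\eta_B(0)$ is finite. So $S(\infty)$ is finite, and the first form of (\ref{VS}) gives
\begin{equation}
V_f(T)=O(T) \qquad \text{as } T\to0 \ .
\label{vanish}
\end{equation}
In physical terms, trajectories escape from the vicinity of $\Omega$ at a positive rate, and the periodic orbits are too few to sustain the fluctuations.

Suppose next that the flow is Anosov. Periodic orbits are then dense, and $B=SX$ is a basic set and an attractor, so $P(B)=0$. By (e) and Karamata's Tauberian theorem,
\begin{equation}
\sum_{\tau_p\leq t}\frac{\tau_p}{r_p\Gamma_p}\sim t \ .
\end{equation}
The non-primitive terms have a finite sum, since
\begin{equation}
\sum_{r_p=1}\tau_p\sum_{r\geq2}\Gamma_p^{-r}\leq C\sum_{r_p=1}\frac{\tau_p}{\Gamma_p}\,e^{-c\tau_p}\leq C\,\eta_B(c) \ .
\end{equation}
Therefore $S(t)\sim t$, which is the sum rule of \cite{HOdA,Parry}. In particular $S(t)\leq Ct$ for all $t$, and dominated convergence in (\ref{VS}) gives
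\begin{equation}
\lim_{T\to0}V_f(T)=-\frac1{\pi^2}\int_0^\infty\omega\,\psi'(\omega)\,\dd\omega=\VG_f \ .
\label{GOE}
\end{equation}

Together, (\ref{infinite}), (\ref{linear}), (\ref{vanish}) and (\ref{GOE}) prove the central result of this work.

\begin{theorem} \label{T2}
On every closed connected manifold of dimension $d\geq2$ there are a $C^2$-open and $C^2$-dense set of metrics ${\cal U}$, containing all Anosov metrics, and a $C^\infty$-residual set ${\cal G}$, such that each metric in ${\cal U}\cap{\cal G}$ is of exactly one of the following types.

{\rm (I)} Some periodic orbit is not hyperbolic, and $\limsup_{T\to0}V_f(T)=\infty$ for every window.

{\rm (II)} The flow is Anosov, and $V_f(T)\to\VG_f$ for every band-limited window.

{\rm (III)} The set $\Omega$ is hyperbolic but is not all of $SX$, and $V_f(T)=O(T)$ for every band-limited window.

In types {\rm (II)} and {\rm (III)} there is $c>0$ such that $\lambda_p\geq c\,\tau_p$ for all $p$. This bound thus holds as soon as $\limsup_{T\to0}V_f(T)$ is finite for one window. The flow is Anosov if and only if this upper limit is finite and positive for one band-limited window.
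\end{theorem}

Linear growth is the best possible, because on a compact manifold $\lambda_p\leq C\tau_p$ for all orbits. For $d=2$ type (III) does not occur, since every metric in ${\cal H}$ is then Anosov \cite{CM,KS}.

The theorem leads to a criterion valid for an arbitrary metric $g$. If $g$ is Anosov, so are all $C^2$-close metrics, and the non-degenerate ones have the GOE limit by (\ref{GOE}).

Conversely, let ${\cal N}$ be a $C^2$-open neighborhood of $g$ whose non-degenerate metrics have the GOE limit. If some metric in ${\cal N}$ had a non-hyperbolic orbit, the open set ${\cal N}\cap{\cal E}$ would be non-empty. It would contain a metric of ${\cal G}$, necessarily of type (I), which is impossible. So ${\cal N}\subset{\cal H}$, and the dense subset ${\cal N}\cap{\cal G}$ consists of metrics of type (II).

We finish as Knieper and Schulz do in their setting \cite{KS}. Anosov metrics have no conjugate points \cite{Klingenberg}. This property is $C^2$-closed, so it holds throughout ${\cal N}$. By a theorem of Ruggiero \cite{Ruggiero}, the $C^2$-interior of the set of metrics without conjugate points consists of Anosov metrics. We obtain:

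\begin{theorem} \label{T3}
A metric on a closed connected manifold of dimension $d\geq2$ is Anosov if and only if all non-degenerate metrics in some $C^2$-neighborhood of it have the GOE limit.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weakly unstable orbits} \label{Short}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem \ref{T1} allows finitely many exceptions below any threshold, and we now show that they occur. A surface of curvature $\kappa<0$ is Anosov. By (\ref{GOE}) it has the GOE limit whenever it is non-degenerate, which can be arranged by an arbitrarily small smooth perturbation. Comparison in the Jacobi equation $y''+\kappa y=0$ gives
\begin{equation}
\lambda_p\leq\tau_p\,\max_{x\in p}|\kappa(x)|^{1/2} \ .
\label{Jacobi}
\end{equation}

Fix $\epsilon>0$. There are surfaces of genus two and curvature $-1$ with a closed geodesic shorter than $\epsilon/2$, because the lengths in a pants decomposition can be prescribed freely. A close non-degenerate metric has $-2<\kappa<0$ and a shortest period below $\epsilon/2$. By (\ref{Jacobi}), its shortest orbit has $\lambda_p<\epsilon$.

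An exceptional orbit can also be long compared with the size of the surface. Let $X$ be a double cover of the unit square torus, branched at two points. It has genus two. The lifted metric is flat except at the branch points, where it reads $|z|^2|\dd z|^2$ in a suitable complex coordinate. Given $L$, take an integer $m>L$ and a closed line of direction $(m,1)$ on the torus that misses the branch points. A component of its lift is a simple closed geodesic $\gamma$ of length at least $m$. Its homotopy class is non-trivial and, since $\gamma$ is simple, primitive.

In two small discs around the branch points, away from $\gamma$, replace $\log|z|^2$ by a smooth radial subharmonic function that agrees with it near the boundary. This gives a smooth metric $g_0$ with $\kappa\leq0$, flat near $\gamma$. Its area and diameter are bounded independently of $L$. Let $g_{\rm h}$ be the metric of curvature $-1$ in the same conformal class. For $\delta>0$ the metric $g_\delta=g_0+\delta g_{\rm h}$ has strictly negative curvature. Indeed, the conformal factors $e^a$ and $e^b$ of its two terms satisfy $\Delta a\geq0$ and $\Delta b>0$, so that
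\begin{equation}
\Delta\log(e^a+e^b)\geq\frac{e^a\Delta a+e^b\Delta b}{e^a+e^b}>0 \ .
\end{equation}

Let $\gamma_\delta$ be the closed geodesic of $g_\delta$ homotopic to $\gamma$. In non-positive curvature a closed geodesic minimizes length in its class. So the length of $\gamma_\delta$ is at least $m$, and it stays bounded as $\delta\to0$. Along a subsequence, $\gamma_\delta$ converges to a closed geodesic of $g_0$ in the same class. By the flat strip theorem \cite{EO}, the limit is $\gamma$, or its lift and a lift of $\gamma$ bound a flat strip in the universal cover. In both cases the curvature of $g_0$ vanishes along it. By (\ref{Jacobi}), the exponent of $\gamma_\delta$ tends to zero along the subsequence. It remains to fix a small $\delta$ and pass to a close non-degenerate metric.

\begin{theorem} \label{T4}
For every $\epsilon>0$ there is a non-degenerate, negatively curved surface of genus two with the GOE limit, whose shortest periodic orbit has $\lambda_p<\epsilon$. For every $\epsilon,L>0$ there is also a non-degenerate, negatively curved surface of genus two with the GOE limit, with area and diameter below an absolute constant, which has a primitive orbit with $\tau_p>L$ and $\lambda_p<\epsilon$.
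\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion} \label{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The random matrix variance does not single out a finite universal value of the Lyapunov exponent. In a given system the exponents of long orbits exceed every constant, while a prescribed lower bound can fail on the shortest orbit of another system. In the class of Theorem \ref{T2} the constraint is $\lambda_p\geq c\,\tau_p$, with $c$ depending on the system, and the GOE limit is equivalent to the Anosov property.

These statements concern the variance (\ref{Vdef}), with the high energy limit taken first. This is only a small part of what the BGS conjecture predicts, so it is a weak hypothesis from which to deduce chaos. For the same reason, we have not shown that the surfaces of Theorem \ref{T4} follow the GOE at the scale of the level spacing. They show that the extension to short orbits conjectured in \cite{Monastra} does not follow from the GOE limit. Since their small exponents persist under perturbation, that extension is also false if the BGS conjecture holds for generic negatively curved surfaces.

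Two questions are left open. The set ${\cal U}$ is dense in the $C^2$ topology, and we do not know whether it is dense in the $C^\infty$ topology. We also do not know whether type (III) exists for $d\geq3$. If it does not, as the conjecture of \cite{KS} implies, then boundedness of a single variance forces the Anosov property throughout ${\cal U}\cap{\cal G}$ in every dimension, as it does on surfaces.

\begin{thebibliography}{99}

\bibitem{BGS} O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. {\bf 52}, 1 (1984).

\bibitem{Berry} M. V. Berry, Proc. R. Soc. Lond. A {\bf 400}, 229 (1985).

\bibitem{Gutzwiller} M. C. Gutzwiller, J. Math. Phys. {\bf 12}, 343 (1971).

\bibitem{HOdA} J. H. Hannay and A. M. Ozorio de Almeida, J. Phys. A {\bf 17}, 3429 (1984).

\bibitem{Parry} W. Parry, Commun. Math. Phys. {\bf 106}, 267 (1986).

\bibitem{Rudnick} Z. Rudnick, {\it GOE statistics on the moduli space of surfaces of large genus}, arXiv:2202.06379; Z. Rudnick and I. Wigman, {\it Almost sure GOE fluctuations of energy levels for hyperbolic surfaces of high genus}, arXiv:2301.05964.

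\bibitem{Naud} F. Naud, {\it Random covers of compact surfaces and smooth linear spectral statistics}, arXiv:2209.07941.

\bibitem{Moy1} J. Moy, {\it Spectral statistics of the Laplacian on random covers of a closed negatively curved surface}, arXiv:2408.02808.

\bibitem{Moy2} J. Moy, {\it Smooth spectral statistics of random perturbations of Schr\"odinger operators near Anosov energy levels}, arXiv:2610.09869.

\bibitem{Monastra} A. G. Monastra, {\it Constraint on periodic orbits of chaotic systems given by Random Matrix Theory}, arXiv:1012.5952.

\bibitem{Contreras} G. Contreras, Ann. Math. {\bf 172}, 761 (2010).

\bibitem{LRR} A. Lazrag, L. Rifford and R. Ruggiero, J. Mod. Dyn. {\bf 10}, 379 (2016); arXiv:1502.01145.

\bibitem{CM} G. Contreras and M. Mazzucchelli, {\it Proof of the $C^2$-stability conjecture for geodesic flows of closed surfaces}, arXiv:2109.10704.

\bibitem{KS} G. Knieper and B. H. Schulz, {\it Geodesic Anosov flows, hyperbolic closed geodesics and stable ergodicity}, arXiv:2202.05084.

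\bibitem{LiuUres} X. Liu and R. Ures, {\it A smooth closing lemma for geodesic flows on closed surfaces}, arXiv:2612.39613.

\bibitem{Anosov} D. V. Anosov, Math. USSR Izv. {\bf 21}, 1 (1983).

\bibitem{DG} J. J. Duistermaat and V. W. Guillemin, Invent. Math. {\bf 29}, 39 (1975).

\bibitem{DysonMehta} F. J. Dyson and M. L. Mehta, J. Math. Phys. {\bf 4}, 701 (1963).

\bibitem{KT} W. Klingenberg and F. Takens, Math. Ann. {\bf 197}, 323 (1972).

\bibitem{Newhouse} S. E. Newhouse, Trans. Amer. Math. Soc. {\bf 167}, 125 (1972); for flows, see T. Fisher and B. Hasselblatt, {\it Hyperbolic Flows} (EMS, Berlin, 2019).

\bibitem{BowenRuelle} R. Bowen and D. Ruelle, Invent. Math. {\bf 29}, 181 (1975).

\bibitem{PP} W. Parry and M. Pollicott, {\it Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque {\bf 187--188} (1990).

\bibitem{Krein} V. A. Yakubovich and V. M. Starzhinskii, {\it Linear Differential Equations with Periodic Coefficients} (Wiley, New York, 1975).

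\bibitem{Klingenberg} W. Klingenberg, Ann. Math. {\bf 99}, 1 (1974).

\bibitem{Ruggiero} R. O. Ruggiero, Math. Z. {\bf 208}, 41 (1991).

\bibitem{EO} P. Eberlein and B. O'Neill, Pacific J. Math. {\bf 46}, 45 (1973).

\end{thebibliography}

\end{document}
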